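\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Kur}{\operatorname{Kur}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}

\title{Kuranishi spaces of Kato manifolds}
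\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine the Kuranishi spaces of compact complex manifolds of dimension $n\ge3$ which contain a global spherical shell. Each is the product of a smooth germ, of explicit dimension, with the Kuranishi space of a modification of projective space. Up to smooth factors, the germs which occur are, for every $n\ge3$, exactly the germs of schemes of finite type over the rational numbers.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{The problem}

\begin{definition}
A \emph{spherical shell} in a complex manifold of dimension $n\ge2$ is an open set biholomorphic to the region between two concentric spheres in $\C^n$. It is \emph{global} if its complement is connected. A \emph{Kato manifold} is a compact connected complex manifold containing a global spherical shell.
\end{definition}

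Kato manifolds have infinite cyclic fundamental group, so they are neither K\"ahler nor algebraic; see Kato \cite{Kato}. Their deformations are understood in two cases. Primary Hopf manifolds have smooth Kuranishi spaces, described by normal forms of contractions; see Haefliger \cite{Haefliger}. Kato surfaces also have smooth Kuranishi spaces, because the obstruction space $H^2(X,T)$ vanishes; see Nakamura \cite{Nakamura}, and Dloussky \cite{Dloussky} for versal families. In higher dimensions, Kato showed that every Kato manifold can be deformed to a modification of a Hopf manifold. Metrics and toric examples are studied by Istrati, Otiman, Pontecorvo and Ruggiero \cite{IOP,IOPR}, and Dolbeault cohomology by Perri \cite{Perri}. We know of no earlier determination of the Kuranishi spaces in dimension $n\ge3$ beyond the case of Hopf manifolds.

This paper determines them. A Kato manifold is built from a modification $Z\to\PP^n$ and a gluing map, which together define a contraction of a ball. The contraction can be resonant, and need not be invertible. We prove that the gluing map never creates or removes an obstruction: it contributes only a smooth factor to the Kuranishi space. We then identify all of the singularities which occur. Up to smooth factors, they are exactly the singularities of schemes of finite type over $\Q$, and all of them occur in dimension three. The precise statement is theorem~\ref{thm:main}.

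That all such singularities occur is an instance of what Vakil \cite{Vakil} calls Murphy's law, and, like him, we deduce it from Mn\"ev's theorem. The harder direction is that no others occur, since $Z$ need not be projective and so need not belong to any Hilbert scheme of projective space.

\subsection{Organization of this paper}

Section~\ref{sec:survey} recalls Kato's construction, and some facts about shells and contractions. In section~\ref{sec:cohomology} we compute the cohomology of the tangent bundle. Section~\ref{sec:deformations} explains how infinitesimal deformations behave under gluing along a shell and under blowing up. In section~\ref{sec:examples} we compute the Kuranishi spaces of three families of modifications of projective space. Section~\ref{sec:classification} states and proves the classification.

Throughout, $n\ge3$. We write $T$ for the holomorphic tangent bundle of a manifold, $K$ for its canonical bundle, and $h^q$ for $\dim H^q$. The Kuranishi space $\Kur(M)$ of a compact complex manifold $M$ is the base germ of its semiuniversal deformation, with its possibly nonreduced structure.

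\section{Definition and survey of Kato manifolds}\label{sec:survey}

\subsection{Kato data}

Let $B_r\subset\C^n\subset\PP^n$ be the open ball of radius $r$ about the origin.

\begin{definition}
\emph{Kato data} $(Z,\pi,\sigma)$ consist of
\begin{enumerate}
\item a compact connected complex manifold $Z$,
\item a holomorphic map $\pi:Z\to\PP^n$ which is biholomorphic over the complement of a finite subset of $B_1$, and
\item a holomorphic embedding $\sigma$ of a neighborhood of $\overline B_1$ into $Z$, with $\sigma(\overline B_1)\subset\pi^{-1}(B_1)$.
\end{enumerate}
\end{definition}

Pick $r_-<1<r_+$ so close to $1$ that the finite set lies in $B_{r_-}$, and that $\sigma$ embeds a neighborhood of $\overline B_{r_+}$ into $\pi^{-1}(B_{r_-})$. We keep the following notation for the whole paper:
\begin{gather*}
B=B_{r_+},\qquad A=B\setminus\overline B_{r_-},\qquad V=\PP^n\setminus\overline B_{r_-},\\
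Y=\pi^{-1}(B),\qquad W=Y\setminus\sigma(\overline B_{r_-}).
\end{gather*}
We identify $V$ with its preimage in $Z$. The maps $i_+=\pi^{-1}|_A$ and $i_-=\sigma|_A$ embed the shell $A$ into $W$, with disjoint images. The quotient
\[
X=W/\bigl(i_+(z)\sim i_-(z)\bigr)
\]
is a Kato manifold, and every Kato manifold arises in this way \cite{Kato}. (The construction is usually stated for the modification $Y\to B$; we have completed $Y$ to $Z$ by attaching $V$.) The primary Hopf manifolds are those with $Z=\PP^n$. Every pair $(Z,\pi)$ admits maps $\sigma$, for instance small coordinate balls about any point of $\pi^{-1}(B_1)$.

\subsection{Shells}

By the theorem of Hartogs and its extension to cohomology (see \cite{AG}), restriction
\begin{equation}\label{eq:hartogs}
H^p(B,\OO)\to H^p(A,\OO)\quad\text{is an isomorphism for }0\le p\le n-2.
\end{equation}
In particular $H^p(A,\OO)=0$ for $1\le p\le n-2$. The same holds for any tensor bundle, since these are trivial on $B$.

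\begin{lemma}\label{lem:remove}
Let $j:B\to M$ be an open holomorphic embedding and $E$ a tensor bundle on $M$. Then restriction $H^p(M,E)\to H^p(M\setminus j(\overline B_{r_-}),E)$ is an isomorphism for $p\le n-2$.
\end{lemma}
\begin{proof}
By excision, the cohomology of $M$ with support in $j(\overline B_{r_-})$ is that of $B$ with support in $\overline B_{r_-}$. This vanishes in degrees up to $n-1$, by \eqref{eq:hartogs} and the vanishing of $H^{n-1}(B,E)$.
\end{proof}

Thus $H^p(W,E)=H^p(Y,E)$ and $H^p(V,E)=H^p(\PP^n,E)$ for $p\le n-2$. Since $n\ge3$,
\begin{equation}\label{eq:rigid}
H^1(A,T)=H^1(B,T)=H^1(V,T)=0.
\end{equation}

\subsection{Contractions}

Spaces of holomorphic sections carry the Fr\'echet topology of uniform convergence on compact sets. A linear map is \emph{compact} if it takes some neighborhood of $0$ to a relatively compact set. If $L$ is a compact endomorphism of a Fr\'echet space, then the kernel and cokernel of $1-L$ have the same finite dimension; see Leray \cite{Leray}.

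\begin{lemma}\label{lem:contraction}
Let $f=\pi\circ\sigma:B\to B$. Then $1-f^*$ is bijective on $H^0(B,\Omega^1\otimes K)$.
\end{lemma}
\begin{proof}
Since $f(B)\subset B_{r_-}$, the operator $f^*$ is compact by Montel's theorem, so it suffices to prove injectivity. The inclusion $B_{r_-}\to B$ multiplies lengths in the Kobayashi metrics by at most $r_-/r_+$. Hence the derivatives of the iterates $f^k$ tend to zero at every point, while the values of $f^k$ stay in $\overline B_{r_-}$. If $\omega=f^*\omega$, then $\omega=(f^k)^*\omega\to0$ pointwise.
\end{proof}

\section{Cohomology of the tangent bundle}\label{sec:cohomology}

\subsection{Two exact sequences}

Let $E$ be a tensor bundle. An $E$-valued $(0,p)$-form on $X$ is a form $\beta$ on $W$ with $i_+^*\beta=i_-^*\beta$. Every such form $\alpha$ on $A$ can be written as $i_+^*\beta-i_-^*\beta$. Indeed, take a function $\chi$ of $|z|$ equal to $0$ near $r_-$ and to $1$ near $r_+$, and extend
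\[
\beta=(i_+)_*(\chi\alpha)-(i_-)_*\bigl((1-\chi)\alpha\bigr)
\]
by zero to $W$. The Dolbeault complexes therefore give an exact sequence
\begin{equation}\label{eq:MVX}
\cdots\to H^p(X,E)\to H^p(W,E)\xrightarrow{\,i_+^*-i_-^*\,}H^p(A,E)\to H^{p+1}(X,E)\to\cdots.
\end{equation}
The covering $Z=Y\cup V$ gives another:
\begin{equation}\label{eq:MVZ}
\cdots\to H^p(Z,E)\to H^p(Y,E)\oplus H^p(V,E)\to H^p(A,E)\to H^{p+1}(Z,E)\to\cdots.
\end{equation}
Let $\rho:H^0(Y,E)\to H^0(B,E)$ be $i_+^*$ followed by Hartogs extension. It is continuous and injective. In degree zero, the middle map of \eqref{eq:MVX} becomes
\[
\rho-\sigma^*:H^0(Y,E)\to H^0(B,E).
\]
Combining a sequence like \eqref{eq:MVX} with compactness of a contraction is a standard method on Hopf manifolds; see Mall \cite{Mall}.

\subsection{Higher degrees}

\begin{proposition}\label{prop:high}
For every $q\ge2$, $H^q(X,T)\cong H^q(Z,T)$.
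\end{proposition}
\begin{proof}
By Serre duality it suffices to compare the cohomology of $E=\Omega^1\otimes K$ in degrees $p\le n-2$. Sections of $E$ pull back under $\pi$, and $\rho\pi^*=1$. So $\rho$ is bijective, with inverse $\pi^*$. Since $(\rho-\sigma^*)\pi^*=1-f^*$, lemma~\ref{lem:contraction} shows that $\rho-\sigma^*$ is bijective. Now \eqref{eq:MVX} gives
\[
H^0(X,E)=0,\qquad H^p(X,E)\cong H^p(Y,E)\quad(1\le p\le n-2).
\]
For $p\le n-2$ we have $H^p(V,E)=H^{n-p}(\PP^n,T)^*=0$. Hence \eqref{eq:MVZ} gives the same answer for $Z$.
\end{proof}

\subsection{Degrees zero and one}

\begin{proposition}\label{prop:low}
The space $H^1(W,T)$ is finite dimensional, $h^0(Z,T)\le n^2+2n$, and
\[
h^1(X,T)-h^1(Z,T)=h^0(X,T)+n^2+2n-h^0(Z,T).
\]
\end{proposition}
\begin{proof}
Take $E=T$. From \eqref{eq:MVZ} and \eqref{eq:rigid} we get an exact sequence
\[
0\to H^0(Z,T)\to H^0(\PP^n,T)\to\coker\rho\to H^1(Z,T)\to H^1(Y,T)\to0.
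\]
This proves the first two claims. It also shows that $\coker\rho$ has finite dimension
\[
\delta=n^2+2n-h^0(Z,T)+h^1(Z,T)-h^1(Y,T).
\]
By the open mapping theorem, $\rho$ has closed image and a continuous left inverse $\lambda$. Since $\sigma(B)$ is relatively compact in $Y$, the operator $\sigma^*$ is compact. So
\[
\rho-\sigma^*=(1-\sigma^*\lambda)\rho
\]
satisfies $\dim\coker-\dim\ker=\delta$. Finally, \eqref{eq:MVX} reads
\[
0\to H^0(X,T)\to H^0(Y,T)\xrightarrow{\rho-\sigma^*}H^0(B,T)\to H^1(X,T)\to H^1(Y,T)\to0,
\]
so that $h^1(X,T)=h^0(X,T)+\delta+h^1(Y,T)$.
\end{proof}

\section{Infinitesimal deformations}\label{sec:deformations}

\subsection{Hulls}

We recall some standard facts; see Schlessinger \cite{Schlessinger} and Manetti \cite{Manetti}. The letter $\Lambda$ denotes a local Artin $\C$-algebra with residue field $\C$ and maximal ideal $\mm_\Lambda$. A \emph{deformation} over $\Lambda$ of a complex manifold $M$, compact or not, is a complex space flat over $\Lambda$ whose closed fiber is identified with $M$. Isomorphisms must respect this identification. Write $\Def_M(\Lambda)$ for the set of isomorphism classes.

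The automorphism group of the trivial deformation is $\exp(H^0(M,T)\otimes\mm_\Lambda)$. If $H^1(M,T)=0$, then every deformation is trivial.

A morphism of functors $F\to G$ is \emph{smooth} if $F(\Lambda')\to F(\Lambda)\times_{G(\Lambda)}G(\Lambda')$ is onto for every surjection $\Lambda'\to\Lambda$. If $H^1(M,T)$ is finite dimensional, then $\Def_M$ has a \emph{hull} $R_M$: a complete Noetherian local $\C$-algebra with a smooth morphism $\operatorname{Hom}(R_M,-)\to\Def_M$ which is bijective on tangent spaces. Any complete Noetherian local $\C$-algebra $R$ with residue field $\C$ and a smooth morphism $\operatorname{Hom}(R,-)\to\Def_M$ is a power series ring over $R_M$. For compact $M$, the hull is the completed local ring of $\Kur(M)$.

By Artin's theorem \cite{Artin68}, two germs of complex spaces with isomorphic completed local $\C$-algebras are isomorphic. So we can compare Kuranishi spaces by comparing hulls.

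\begin{definition}
Two germs of complex spaces are \emph{stably isomorphic} if they become isomorphic after each is multiplied by a smooth germ. A germ is \emph{defined over $\Q$} if it is the germ, at some complex point, of the complex space associated to a scheme of finite type over $\Q$.
\end{definition}

\subsection{Gluing along a shell}

The local biholomorphisms $W\to X$ and $W\to Z$ pull back deformations.

\begin{proposition}\label{prop:glue}
The morphisms $\Def_X\to\Def_W$ and $\Def_Z\to\Def_W$ are smooth.
\end{proposition}
\begin{proof}
Fix a surjection $\Lambda'\to\Lambda$. Take any two deformations of $A$ over $\Lambda'$. Every isomorphism between their reductions to $\Lambda$ lifts to $\Lambda'$. This is because both are trivial by \eqref{eq:rigid}, and $\exp(H^0(A,T)\otimes\mm_{\Lambda'})\to\exp(H^0(A,T)\otimes\mm_\Lambda)$ is onto.

A deformation of $X$ over $\Lambda$ is a deformation $\cW$ of $W$ together with an isomorphism $i_+^*\cW\cong i_-^*\cW$. Given any lift $\cW'$ of $\cW$ to $\Lambda'$, lift this isomorphism and glue. The result lifts the given deformation of $X$, and pulls back to $\cW'$.

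The manifold $Z$ is covered by $W$ and the two disjoint open sets $\sigma(B)$ and $V$, each of which meets $W$ in a copy of $A$. A deformation of $Z$ over $\Lambda$ is trivial on $\sigma(B)$ and on $V$, by \eqref{eq:rigid}, so it lifts to $\Lambda'$ on each of them. Given a lift on $W$, lift the two gluing isomorphisms as before.
\end{proof}

\subsection{Blowing up}

The next lemma is well known; compare Horikawa \cite{Horikawa}. For a submanifold $C\subset M$, let $T\langle C\rangle$ be the sheaf of vector fields on $M$ tangent to $C$.

\begin{lemma}\label{lem:blowup}
Let $\beta:\widetilde M\to M$ be the blowup of a closed submanifold $C$, all of whose components have codimension at least two. Then $\beta_*T=T\langle C\rangle$, and $R^q\beta_*T=0$ for $q>0$. Blowing up is an equivalence from the groupoid of deformations of the pair $(M,C)$ over $\Lambda$ to the groupoid of deformations of $\widetilde M$ over $\Lambda$.
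\end{lemma}
\begin{proof}
Let $N$ be the normal bundle of $C$. There is an exact sequence
\[
0\to T_{\widetilde M}\to\beta^*T_M\to\beta^*N/\OO(-1)\to0,
\]
whose last term is a vector bundle on the exceptional divisor. The last two terms have no higher direct images, and the map between their direct images is the surjection $T_M\to N$. This proves the first claim.

Consequently every deformation of $\widetilde M$ is trivial above each Stein open subset of $M$. Deformations of $(M,C)$ are also locally trivial on $M$. Blowing up identifies the sheaves of automorphisms of the two trivial deformations, both being $\exp(T\langle C\rangle\otimes\mm_\Lambda)$. So it identifies the gluing data, and the isomorphisms between them.
\end{proof}

\section{Examples}\label{sec:examples}

Let $M_1$ be the blowup of $\PP^n$ at the origin, with exceptional divisor $E\cong\PP^{n-1}$. Table~\ref{table:examples} lists the modifications studied in this section.

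\begin{table}[ht]
\centering
\begin{tabular}{ll}
centers blown up & $\Kur(Z)$, up to smooth factors\\ \midrule
points, possibly infinitely near & smooth\\
the origin, then a submanifold $C\subset E$ & Hilbert scheme of $\PP^{n-1}$ at $C$\\
the origin, then points and lines in a plane of $E$ & incidence scheme
\end{tabular}
\caption{Some modifications $Z\to\PP^n$.}\label{table:examples}
\end{table}

\subsection{Points}

\begin{lemma}\label{lem:points}
If $Z$ is obtained from $\PP^n$ by $b\ge0$ successive blowups of points, then $H^q(Z,T)=0$ for $q\ge2$, and $h^0(Z,T)-h^1(Z,T)=n^2+2n-nb$.
\end{lemma}
\begin{proof}
At each step apply lemma~\ref{lem:blowup} and the sequence $0\to T\langle p\rangle\to T\to\C^n\to0$.
\end{proof}

\subsection{Submanifolds of the exceptional divisor}

Suppose that $Z$ is obtained from $M_1$ by successively blowing up submanifolds of codimension at least two. Let $H(\Lambda)$ be the set of successive flat deformations of these centers, starting from the trivial deformation of $M_1$ over $\Lambda$.

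\begin{lemma}\label{lem:centers}
The morphism $H\to\Def_Z$ is smooth.
\end{lemma}
\begin{proof}
Every deformation of the pair $(\PP^n,0)$ is trivial, with automorphism group $G(\Lambda)=\exp(H^0(\PP^n,T\langle0\rangle)\otimes\mm_\Lambda)$. By lemma~\ref{lem:blowup}, $\Def_Z(\Lambda)=H(\Lambda)/G(\Lambda)$. The claim follows because $G(\Lambda')\to G(\Lambda)$ is onto whenever $\Lambda'\to\Lambda$ is.
\end{proof}

\begin{lemma}\label{lem:hilbert}
Let $C\subsetneq E$ be a connected compact submanifold of positive dimension. Every flat deformation of $C$ inside $M_1$ over $\Lambda$ lies inside $E$. If $Z$ is the blowup of $M_1$ along $C$, then $\Kur(Z)$ is stably isomorphic to the germ at $C$ of the Hilbert scheme of $E$.
\end{lemma}
\begin{proof}
Near $E$, the manifold $M_1$ is the total space of $\OO_E(-1)$, and $E$ is the zero scheme of the tautological section of the pullback of $\OO_E(-1)$. Since $H^0(C,\OO(-1))=0$, induction on the length of $\Lambda$ shows that this line bundle has no nonzero sections on a flat deformation of $C$. So the tautological section vanishes there. The last claim follows from lemma~\ref{lem:centers}.
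\end{proof}

\subsection{Points and lines}

A \emph{configuration} is a finite set of distinct points $p_i$ and distinct lines $L_j$ in $\PP^2$, such that any two of the lines meet at one of the points. Its \emph{incidence germ} is the germ, at the configuration, of the subscheme of $\prod_i\PP^2\times\prod_j(\PP^2)^*$ cut out by those relations $p_i\in L_j$ which the configuration satisfies. We need the scheme-theoretic form of the universality theorem of Mn\"ev and Sturmfels.

\begin{theorem}[see \cite{Lafforgue,LeeVakil,Vakil}]\label{thm:mnev}
Every germ defined over $\Q$ is stably isomorphic to the incidence germ of a configuration.
\end{theorem}

We can add to a configuration a general line, or a general line through one of its points, along with the new intersection points. This multiplies the incidence germ by a smooth germ. So we can and will assume that every point lies on one of the lines, and that $L_1,L_2,L_3$ are not concurrent.

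Place the configuration in a plane of $E$. Blow up the points $p_i$ in $M_1$, to get a manifold $M_2$. The strict transforms of the lines in $M_2$ are disjoint. Blow them up, to get a projective manifold $Z$. The map $Z\to\PP^n$ is biholomorphic away from the origin.

\begin{proposition}\label{prop:configuration}
The germ $\Kur(Z)$ is stably isomorphic to the incidence germ of the configuration.
\end{proposition}
\begin{proof}
An element of $H(\Lambda)$ consists of $\Lambda$-points $\mathbf p_i$ of $M_1$ deforming the $p_i$, and flat deformations $\cC_j$ of the strict transforms of the $L_j$ inside the blowup of the $\mathbf p_i$.

The projection of $\cC_j$ to $M_1\times\Spec\Lambda$ is a closed embedding, because this is so on the closed fiber. By lemma~\ref{lem:hilbert}, its image is a line $\mathbf L_j$ in $E$ defined over $\Lambda$. Suppose that $p_i\in L_j$. The exceptional divisor above $\mathbf p_i$ meets $\cC_j$ transversally, so in a $\Lambda$-point. Hence $\mathbf p_i\in\mathbf L_j$. In particular every $\mathbf p_i$ lies in $E$.

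Conversely, take points and lines in $E$ over $\Lambda$ satisfying the incidence relations. Each line lifts to the blowup of the points, as its strict transform. The lift is unique, since two lifts agree away from finitely many points, and $\OO_{\PP^1}\otimes\Lambda$ has no nonzero local sections of finite support. So $H$ is the functor of deformations of the configuration inside $E$.

Such a deformation stays in a plane. Indeed, the three vertices of the triangle $\mathbf L_1,\mathbf L_2,\mathbf L_3$ span a unique plane over $\Lambda$, which contains the triangle. Every other line passes through two of the $\mathbf p_i$ lying on the triangle, distinct on the closed fiber, so it lies in this plane. Therefore so do all of the points.

Trivializing the universal plane over the Grassmannian, we see that $H$ is represented by the product of the incidence germ with a germ of the Grassmannian of planes in $E$. Apply lemma~\ref{lem:centers}.
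\end{proof}

\section{Classification of the Kuranishi spaces}\label{sec:classification}

\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item If $X$ is the $n$-dimensional Kato manifold with data $(Z,\pi,\sigma)$, then
\[
\Kur(X)\cong\Kur(Z)\times(\C^k,0),\qquad k=h^0(X,T)+n^2+2n-h^0(Z,T).
\]
\item The Kuranishi space of every $n$-dimensional Kato manifold is stably isomorphic to a germ defined over $\Q$.
\item Every germ defined over $\Q$ is stably isomorphic to the Kuranishi space of an $n$-dimensional Kato manifold. We can take $Z$ to be projective, and then any choice of $\sigma$ will do.
\end{enumerate}
\end{theorem}

We prove (1) and (3) first. The remaining subsections prove (2).

\subsection{The smooth factor}

By proposition~\ref{prop:low}, $\Def_W$ has a hull $R_W$. By proposition~\ref{prop:glue}, $R_X$ and $R_Z$ are power series rings over $R_W$, in $h^1(X,T)-h^1(W,T)$ and $h^1(Z,T)-h^1(W,T)$ variables respectively. By proposition~\ref{prop:low} again, the difference of these numbers is $k$, and $k\ge0$. So $R_X\cong R_Z[[t_1,\dots,t_k]]$, which proves (1).

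Part (3) follows from (1), theorem~\ref{thm:mnev} and proposition~\ref{prop:configuration}.

\subsection{An atlas made of rational curves}

It remains to show that $S=\Kur(Z)$ is stably isomorphic to a germ defined over $\Q$. For projective $Z$ this is a standard consequence of the existence of Hilbert schemes, since $H^2(Z,\OO)=0$. In general we follow the strategy of Artin's algebraization theorem \cite{Artin69}. It requires an algebraic model of the Kuranishi family over its base. On the algebraization of analytic modifications, see Artin \cite{Artin70} and Ancona \cite{Ancona}; we construct what we need directly.

Let $\cZ\to S$ be the Kuranishi family, with central fiber $Z$ over $0\in S$. We shrink $S$ whenever convenient.

\begin{lemma}\label{lem:extend}
The map $\pi$ extends to a holomorphic map $\Pi:\cZ\to\PP^n$. The induced map $\cZ_{\mathrm{red}}\to\PP^n\times S_{\mathrm{red}}$ is bimeromorphic.
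\end{lemma}
\begin{proof}
Since $\pi$ is a modification between manifolds, $\pi_*\OO=\OO$ and $R^q\pi_*\OO=0$ for $q>0$. So $\OO_Z$ and $L=\pi^*\OO(1)$ have no higher cohomology. By the exponential sequence, $L$ extends to $\cZ$. By cohomology and base change, so do its sections. These define $\Pi$.

On each fiber $\Pi$ has topological degree one. So $\cZ\to\PP^n\times S$ is biholomorphic away from the image of the zero set of the vertical Jacobian, and this image is nowhere dense in each fiber.
\end{proof}

We use the relative Douady space of Pourcin \cite{Pourcin}, and the following case of a theorem of Fujiki.

\begin{theorem}[Fujiki \cite{Fujiki78,Fujiki82}]\label{thm:fujiki}
Suppose that a proper holomorphic map of reduced complex spaces is bimeromorphic, over its base, to a projective map. Restrict it over a relatively compact open subset of the base. Then each irreducible component of the relative Douady space whose general member is reduced is proper over that subset.
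\end{theorem}

\begin{lemma}\label{lem:atlas}
There are a complex space $\cV$, proper over $S$, an $S$-map $q:\cV\to\cZ$, and a holomorphic map $g:\cV\to\PP^N$, with the following property. Each point of $Z$ is $q(v)$ for some point $v$ such that
\begin{enumerate}
\item[(a)] $q$ is smooth at $v$, and
\item[(b)] $v$ is isolated in its fiber of $\cV\to\PP^N\times S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditions (a) and (b) are open, smooth maps are open, and $Z$ is compact. Taking a finite disjoint union, it suffices to treat a single point $z\in Z$.

By Hironaka's form of Chow's lemma \cite{Hironaka} and resolution of singularities, there is a modification $Z'\to Z$ with $Z'$ a smooth projective rational variety. Any finite set of points of $Z'$ lies on a very free rational curve; see Koll\'ar \cite[IV.3.9]{Kollar}. Take one through a point above $z$ and through a general point, and project it to $Z$. We get $h:\PP^1\to Z$ with $h(0)=z$, whose image is not contained in the exceptional set of $\pi$. The bundle $h^*T$ receives a generically surjective map from an ample bundle, so
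\begin{equation}\label{eq:free}
H^1(\PP^1,h^*T\otimes\OO(-1))=0.
\end{equation}

The graph of $h$ is a point $d$ of the relative Douady space $\cD$ of $\PP^1\times\cZ\to S$. Near $d$, this space parameterizes maps from $\PP^1$ to fibers of $\cZ\to S$. Let $I$ be the ideal of the reduced union of the irreducible components of $\cD$ through $d$. For large $m$, the subspace $\cD'$ defined by $I^m$ coincides with $\cD$ near $d$. It is proper over $S$, by lemma~\ref{lem:extend} and theorem~\ref{thm:fujiki}, since properness depends only on the reduced spaces.

For $t\in\PP^1$, let $\cG_t\subset\cD'\times_S\cZ$ be the slice of the universal family above $t$. It is proper over $\cD'$, and maps isomorphically to $\cD'$ above a neighborhood of $d$. Let $e$ be the degree of $\pi\circ h$. Pick distinct points $t_0=0,t_1,\dots,t_{2e}$, and put
\[
\cV=\cG_{t_0}\times_{\cD'}\dots\times_{\cD'}\cG_{t_{2e}}.
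\]
Let $v$ be the point above $d$. Let $q$ be the map to $\cZ$ from the factor $\cG_{t_0}$. Let $g$ be the map to $(\PP^n)^{2e+1}$ given by $\Pi$ on each factor, followed by a Segre embedding.

Near $v$, the map $q$ evaluates a curve at $0$. The obstructions to lifting a deformation of $h$, with prescribed value at $0$, lie in the group \eqref{eq:free}. This proves (a).

A point near $v$ in the same fiber of $\cV\to\PP^N\times S$ is a map $h':\PP^1\to Z$ such that $\pi\circ h'$ has degree $e$ and agrees with $\pi\circ h$ at $2e+1$ points. So $\pi\circ h'=\pi\circ h$. As $h$ meets the open set on which $\pi$ is biholomorphic, $h'=h$. This proves (b).
\end{proof}

Let $U_0$ be the set of all points of the central fiber of $\cV$ which satisfy (a) and (b). Its complement in that fiber is analytic, by semicontinuity of fiber dimension and the analyticity of the nonsmooth locus (for flatness, see Frisch \cite{Frisch}). The map $U_0\to Z$ is a surjective submersion of complex manifolds. Put
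\[
U_1=U_0\times_ZU_0,\qquad U_2=U_0\times_ZU_0\times_ZU_0.
\]
Let $U_\bullet$ be the diagram formed by these three manifolds, the two projections $U_1\to U_0$, and the three projections $U_2\to U_1$. A \emph{deformation of $U_\bullet$} over $\Lambda$ consists of deformations $\cU_i$ of the $U_i$, and $\Lambda$-maps extending the five projections and satisfying the same relations.

\begin{lemma}\label{lem:descent}
Every deformation of $U_\bullet$ is the diagram of fiber products of a smooth map from $\cU_0$ onto a deformation of $Z$. This deformation of $Z$ is unique up to isomorphism, and its formation commutes with change of $\Lambda$.
\end{lemma}
\begin{proof}
A map between spaces flat over $\Lambda$ is an isomorphism, a closed embedding, or smooth, as soon as it is so on the closed fiber. Hence $\cU_1$ is a closed subspace of $\cU_0\times_\Lambda\cU_0$, that is, a relation $\sim$, and both of its projections are smooth and onto. For the same reason, any two of the three maps $\cU_2\to\cU_1$ identify $\cU_2$ with the corresponding fiber product of two copies of $\cU_1$ over $\cU_0$.

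So, for points with values in any complex space over $\Lambda$, any two of the statements $a\sim b$, $b\sim c$, $a\sim c$ imply the third. Locally every $a$ satisfies $a\sim b$ for some $b$. The triple $(a,a,b)$ then gives $a\sim a$, and the triple $(a,b,a)$ shows that $a\sim b$ implies $b\sim a$. Thus $\sim$ is a smooth equivalence relation.

Its quotient is constructed as usual. Take local slices in $\cU_0$, smooth over $\Lambda$, whose closed fibers map biholomorphically to open subsets of $Z$. The relation gives isomorphisms between these slices on overlaps, which satisfy the cocycle condition. This construction commutes with change of $\Lambda$.
\end{proof}

\subsection{An algebraic parameter space}

Let $R=R_Z$ be the completed local ring of $S$, with maximal ideal $\mm$, and let $S_l=\Spec(R/\mm^{l})$.

\begin{lemma}\label{lem:spread}
There is a finitely generated $\Q$-subalgebra $P\subset R$ with the following property. Each homomorphism $P\to\Lambda$ lifting the map $P\to R/\mm=\C$ determines an element of $\Def_Z(\Lambda)$, naturally in $\Lambda$. For $P\to R/\mm^l$, this element is the restriction of the Kuranishi family to $S_l$.
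\end{lemma}
\begin{proof}
For $i=0,1,2$, let $\cV_i$ be the fiber product of $i+1$ copies of $\cV$ over $\cZ$. It maps properly to $(\PP^N)^{i+1}\times S$. Take the Stein factorization
\[
\cV_i\to\cV_i'\to(\PP^N)^{i+1}\times S.
\]
The five projections induce maps between the $\cV_i'$, satisfying the same relations. Each point of $U_i$ is isolated in its fiber over $(\PP^N)^{i+1}\times S$. So $\cV_i\to\cV_i'$ is an isomorphism over a neighborhood of the image of $U_i$, and identifies $U_i$ with a Zariski open subset of the central fiber of $\cV_i'$. Along this subset, $\cV_i'$ is smooth over $S$.

Each $\cV_i'$ is finite over $(\PP^N)^{i+1}\times S$. Apply GAGA over each $S_l$, and then Grothendieck's existence theorem \cite[III, \S5]{EGA}. We obtain a diagram of projective $R$-schemes $F_i$ whose restriction to each $S_l$ has analytification $\cV_i'\times_SS_l$, compatibly with the maps and with $l$. By the local criterion of flatness, $F_i$ is smooth over $R$ on an open subscheme $F_i^\circ$ containing $U_i$.

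The ring $R$ is the union of its finitely generated $\Q$-subalgebras. So the diagram of the $F_i$, the open subschemes $F_i^\circ$, and their smoothness all descend to one such subalgebra $P$; see \cite[IV, \S8 and 17.7.8]{EGA}.

Given $P\to\Lambda$ as in the statement, change the base of the descended diagram to $\Lambda$. Its closed fiber is that of the original diagram. Restrict to the open sets $U_i$ and analytify. We get a deformation of $U_\bullet$, and so, by lemma~\ref{lem:descent}, a deformation of $Z$. For $\Lambda=R/\mm^l$, the deformation of $U_\bullet$ is a diagram of fiber products over $\cZ\times_SS_l$, so we recover $\cZ\times_SS_l$.
\end{proof}

\subsection{Approximation}

We use the following form of Artin's approximation argument, due to Conrad and de Jong \cite{CdJ}; see also \cite[Tag 07XB]{Stacks}. Let $R$ be a complete Noetherian local $\C$-algebra with residue field $\C$, and let $P\to R$ be a homomorphism from a finitely generated $\Q$-algebra. Then there are a finitely generated $\C$-algebra $P'$, a maximal ideal $\mm'\subset P'$ and a homomorphism $P\to P'$, such that
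\begin{enumerate}
\item[(i)] $P'/\mm'^2\cong R/\mm^2$ as $\C$-algebras, compatibly with the maps from $P$, and
\item[(ii)] the associated graded $\C$-algebras of $(P',\mm')$ and $(R,\mm)$ are isomorphic.
\end{enumerate}

\begin{proof}[Proof of theorem~\ref{thm:main}(2)]
Apply this result to the algebra $P$ of lemma~\ref{lem:spread}. Let $R'$ be the completion of $P'$ at $\mm'$.

There are a finitely generated $\Q$-subalgebra $D\subset\C$ and a finitely generated $D$-algebra $P''$ with $P''\otimes_D\C=P'$, such that $P\to P'$ factors through $P''$. After localizing $D$, we can assume that $D$ is smooth over $\Q$ and that $P''$ is flat over $D$.

The map $P''\to P'/\mm'=\C$ is a complex point of the $\Q$-scheme $\Spec P''$. Let $R''$ be the completion of $P''\otimes_\Q\C$ at that point. The completion of $D\otimes_\Q\C$ at the point given by the inclusion $D\subset\C$ is a power series ring $\C[[s]]=\C[[s_1,\dots,s_d]]$. The ring $R''$ is flat over $\C[[s]]$, and $R''/(s)=R'$.

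By lemma~\ref{lem:spread}, the homomorphism $P\to R''$ determines a formal deformation of $Z$. Since $R$ is a hull, this deformation is induced by a local homomorphism $\phi:R\to R''$ of $\C$-algebras. Consider the composition $R\to R''\to R'$. By (i), the induced deformation over $P'/\mm'^2$ is the first order Kuranishi family, whose Kodaira--Spencer map is bijective. So $R\to R'$ is bijective on cotangent spaces, and hence onto. By (ii), the two rings have the same Hilbert function. So $R\to R'$ is an isomorphism.

Extend $\phi$ to a homomorphism $R[[s]]\to R''$ of $\C[[s]]$-algebras. It is an isomorphism modulo $(s)$, so it is onto. Since $R''$ is flat over $\C[[s]]$, its kernel $J$ satisfies $J/(s)J=0$, and so $J=0$ by Nakayama's lemma.

Thus $\Kur(Z)\times(\C^d,0)$ has the same completed local ring as the germ of $\Spec P''$ at a complex point, and so is isomorphic to it. By part (1), $\Kur(X)$ is stably isomorphic to the same germ.
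\end{proof}

Theorem~\ref{thm:main} is now proved. We record two special cases.

\begin{corollary}\label{cor:points}
Suppose that $Z$ is obtained from $\PP^n$ by $b\ge0$ successive blowups of points. Then, for every $\sigma$, we have $H^q(X,T)=0$ for $q\ge2$, and $\Kur(X)$ is smooth of dimension $h^0(X,T)+nb$.
\end{corollary}
\begin{proof}
Combine lemma~\ref{lem:points} with propositions~\ref{prop:high} and~\ref{prop:low}.
\end{proof}

For $b=0$ this recovers the smoothness in Haefliger's theorem \cite{Haefliger}, in dimensions $n\ge3$.

\begin{corollary}
There are Kato fourfolds whose Kuranishi spaces are nonreduced at every point.
\end{corollary}
\begin{proof}
Mumford \cite{Mumford} found a generically nonreduced component of the Hilbert scheme of smooth curves of degree $14$ and genus $24$ in $\PP^3$. Take a general curve of this component in lemma~\ref{lem:hilbert}, and apply theorem~\ref{thm:main}(1).
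\end{proof}

\section{Conclusions}

In dimension at least three, the deformation theory of a Kato manifold splits into two parts. The modification $Z\to\PP^n$ determines the singularity of the Kuranishi space, and the cohomology of the tangent bundle in degrees two and higher. The gluing map affects the Kuranishi space only through the single number $h^0(X,T)$.

Every modification between smooth surfaces is a composition of point blowups. Corollary~\ref{cor:points} shows that the smoothness known for Kato surfaces persists for such modifications in every dimension. Once we can also blow up lines, every singularity defined over $\Q$ appears. Arbitrary modifications, projective or not, produce no further singularities up to smooth factors.

These results are local in the space of complex structures. We have not decided whether a deformation limit of Kato manifolds of dimension $n\ge3$ must again contain a global spherical shell.

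\end{document}
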